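\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newcommand{\std}{\xi_{std}}
\newcommand{\R}{\mathbb R}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\DD}{\mathcal D}

\title{Satellites, contact structures, and complex curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{contact structure, fibered knot, satellite knot, strong quasipositivity, complex curve}

\begin{document}

\begin{abstract}
We compute the contact structure induced by every fibered satellite of a fibered knot in a closed three-manifold. The pattern enters only through the contact structure it induces on $S^3$ and the self-linking number of its axis. We also treat links and rational open books. Without any fiberedness assumption, we show that a satellite $P(K)\subset S^3$ with non-trivial companion and non-zero winding number is strongly quasipositive exactly when $K$ and $P(T_{2,3})$ are. These results extend Hedden's theorems on cables.
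\end{abstract}
\maketitle

\section{Introduction}

A fibered knot $K$ in a closed oriented three-manifold $Y$ determines a contact structure $\xi_K$, constructed by Thurston and Winkelnkemper \cite{TW} and unique up to isotopy by work of Giroux \cite{GiICM}. One would like to know how $\xi_K$ responds to the standard ways of building new fibered knots from old ones.

For cables the answer is known. Write $\simeq$ for isotopy, $\std$ for the tight contact structure on $S^3$, and $\xi_n$ for the overtwisted one with Hopf invariant $h(\xi_n)=n$. We normalize $h$ as in \cite{He}, so that $h(\std)=0$. The following is due to Hedden \cite{He} for $Y=S^3$, and to Baker, Etnyre and Van Horn-Morris \cite{BEV} in general; see also Ishikawa \cite{Is}.

\begin{thm}[\cite{He,BEV}]\label{thm:cable}
Let $K\subset Y$ be a fibered knot of genus $g>0$, and let $p>1$ and $q$ be coprime. Then $\xi_{K_{p,q}}\simeq\xi_K$ for $q>0$, and $\xi_{K_{p,q}}\simeq \xi_K\#\xi_{(1-p)(2g-q-1)}$ for $q<0$.
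\end{thm}

Cabling is a very special satellite operation. A \emph{pattern} is an oriented knot $P$ in an unknotted solid torus $V\subset S^3$. Identifying $V$ with a neighborhood of $K$ by the Seifert framing produces the satellite $P(K)$. The \emph{axis} $A$ is the core of the solid torus complementary to $V$, and the \emph{winding number} is $w=\operatorname{lk}(P,A)$. We choose orientations so that $w\ge0$, and we write $U$ for the unknot. The pattern is \emph{fibered} if $P(U)$ is a fibered knot whose fibers can be taken transverse to $A$. In that case $P(K)$ is fibered whenever $K$ is, and every fibered satellite knot in $S^3$ arises in this way \cite{HMS}.

For general patterns, Hayden \cite[Theorem 4.13]{Ha} found necessary conditions for tightness: in $S^3$, if $\xi_{P(K)}$ is tight then so are $\xi_K$ and $\xi_{P(U)}$. The $(2,-1)$ cable shows that these are not sufficient. Our main result is that exactly one integer is missing. Since $A$ is braided about the open book $P(U)$, it is a transverse unknot in $(S^3,\xi_{P(U)})$, and so it has a self-linking number $\slk(A)$.

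\begin{thm}\label{thm:main}
Let $K\subset Y$ be a fibered knot of genus $g>0$, and let $P$ be any fibered pattern, with axis $A$.
\begin{enumerate}
\item If $\xi_{P(U)}\simeq\std$ and $\slk(A)=-1$, then $\xi_{P(K)}\simeq\xi_K$.
\item In every other case $\xi_{P(K)}\simeq\xi_K\#\xi_n$, where
$$n=h(\xi_{P(U)})+g\,(\slk(A)+1).$$
\end{enumerate}
Thus $\xi_{P(K)}$ is tight if and only if $\xi_K$ and $\xi_{P(U)}$ are tight and $\slk(A)=-1$.
\end{thm}

Theorem \ref{thm:cable} is the case of torus patterns, where $\slk(A)$ is $-1$ for $q>0$ and $1-2p$ for $q<0$. For other examples, let $A$ be any unknotted closed $w$-braid, with exponent sum $e$, and let $P$ be its braid axis. Then $P(U)=U$ and $\slk(A)=e-w$. So $\xi_{P(K)}$ is $\xi_K$ when $e=w-1$, and $\xi_K\#\xi_{g(e-w+1)}$ otherwise.

Cables of links and of rational open books were also studied in \cite{BEV}, and our method applies to satellites of these as well. A \emph{rational open book} is a link $L=K_1\cup\dots\cup K_l\subset Y$ with a fibration of its complement whose fibers, the pages, approach no component in meridians. It supports a unique contact structure $\xi_L$ \cite{BEV}. Let $V_i$ be a tubular neighborhood of $K_i$ and put $E=Y-\bigcup\Int V_i$. A \emph{satellite} of $L$ is a rational open book $J\subset\bigcup\Int V_i$ whose pages induce the same cooriented foliation of $E$ as those of $L$.

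Attach a solid torus to $V_i$ so that the curves cut out on $\partial V_i$ by the pages bound disks. The result is a lens space $M_i$, possibly $S^3$, with a rational open book $J\cap V_i$. Let $\zeta_i$ be the contact structure it supports. The core $A_i$ of the new solid torus is a transverse knot in $(M_i,\zeta_i)$.

\begin{thm}\label{thm:rational}
Let $J$ be a satellite of a rational open book $L$ whose pages do not meet $E$ in disks.
\begin{enumerate}
\item If some $\zeta_i$ is overtwisted, or some $A_i$ is a transverse stabilization, then $\xi_J$ is overtwisted.
\item Otherwise, $\xi_J$ is determined up to isotopy by $L$ and the isotopy classes of the tight structures $\zeta_i$. If $L$ is an ordinary open book, then $\xi_J\simeq\xi_L$.
\end{enumerate}
\end{thm}

Hedden applied Theorem \ref{thm:cable} to decide which fibered cables have a Seifert surface isotopic to a piece of a complex curve in $B^4$. For a fibered knot in $S^3$ this property is equivalent to tightness, and also to \emph{strong quasipositivity} \cite[\S2.1]{He}. The latter means that the knot bounds a \emph{quasipositive surface}, one isotopic to a stack of parallel disks joined by positive bands. It makes sense for all knots.

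\begin{question}
Which satellite knots, fibered or not, are strongly quasipositive?
\end{question}

Hayden \cite{Ha} proved that $P(K)$ is strongly quasipositive when $K$ is and $P$ is a strongly quasipositive braid, or more generally bounds a relative Legendrian ribbon in a neighborhood of a transverse knot. He also raised the matter of a converse (see \cite[Question 4.9]{Ha}) and addressed it in the fibered case. For non-zero winding number, we show that the question splits into one condition on the companion and one on the pattern.

\begin{thm}\label{thm:sqp}
Let $K\subset S^3$ be a non-trivial knot and $P$ a pattern with $w>0$. Then $P(K)$ is strongly quasipositive if and only if both $K$ and $P(T_{2,3})$ are strongly quasipositive.
\end{thm}

\begin{cor}\label{cor:complex}
With $K$ and $P$ as in Theorem \ref{thm:sqp}, the knot $P(K)$ has a Seifert surface isotopic to a piece of a complex curve in $B^4$ if and only if
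\begin{itemize}
\item $K$ has such a surface, \emph{and}
\item $P(T_{2,3})$ has such a surface.
\end{itemize}
For fibered $P$, the second condition says that $\xi_{P(U)}\simeq\std$ and $\slk(A)=-1$.
\end{cor}

\begin{remark}
Theorem \ref{thm:sqp} fails for $w=0$, since every knot has strongly quasipositive twisted Whitehead doubles (see \cite{Ha}). The trefoil cannot be replaced by the unknot: unlike in the fibered case, $P(U)$ need not inherit strong quasipositivity from $P(K)$ (Example \ref{ex:eight}). The word ``strongly'' cannot be deleted either (Example \ref{ex:qp}).
\end{remark}

Theorems \ref{thm:main} and \ref{thm:rational} are proved in Section \ref{sec:main}, and Theorem \ref{thm:sqp} in Section \ref{sec:sqp}. We use convex surface theory as presented in \cite{Gi91,Ho}. The non-fibered case of Corollary \ref{cor:complex}, and nothing else, also uses a recent theorem of Iida and Suzuki \cite{IS}. When $L$ is not an ordinary open book, we do not decide which of the finitely many structures in Theorem \ref{thm:rational}(2) are tight. Already for cables this depends on $L$ \cite{BEV}.

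\section{Proof of Theorems \ref{thm:main} and \ref{thm:rational}}\label{sec:main}

We first show that $\xi_J$ depends on the patterns only through the transverse knots $A_i$. We then compute the homotopy class of $\xi_{P(K)}$, and finally detect overtwistedness. Comparing the pattern solid torus with the complement of its transverse axis is an idea used by Hayden \cite{Ha}, and the gluing below is of the kind used for cables in \cite{BEV,Is}. All contactomorphisms preserve coorientations.

\subsection{Contact structures and the axis of a pattern}\label{sub:glue}

Let $J$ be a satellite of $L$, and let $\pi\colon E\to S^1$ be the fibration of $L$. Choose angular coordinates $(\theta,\varphi)$ on $\partial V_i$ in which $\pi=k_i\theta$ with $k_i>0$, and in which $\varphi$ orients the boundary of the fibers of $\pi$.

Following \cite{TW}, choose a one-form $\beta$ on $E$ with $d\beta>0$ on the fibers and $\beta=s\,d\varphi$ near $\partial E$. Here $s$ is a collar coordinate increasing to $1$ at $\partial E$. For all small $\epsilon>0$, the form $\alpha_E=d\pi+\epsilon\beta$ is contact.

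The same construction gives a contact form $\alpha_i$ for $\zeta_i$, supported by the open book on $M_i$ \cite{BEV}. The conditions on the fiberwise primitive are convex, so we may prescribe it near $A_i$. After rescaling by constants, this gives
$$\alpha_i=k_i\,(d\theta+r^2d\varphi)\qquad\text{near }A_i=\{r=0\}.$$
The choices form a connected space, so $(M_i,\zeta_i,A_i)$ is well defined up to isotopy.

Identify $V_i$ with $M_i-\{r^2<\epsilon/k_i\}$. Under the substitution $k_ir^2=\epsilon s$, the forms $\alpha_i$ and $\alpha_E$ glue to a contact form on $Y$. It is positive on $J$ and its differential is positive on the pages, so it defines $\xi_J$. Note that $\epsilon$ may be taken as small as we please. Hence \emph{any given compact subset of $(M_i-A_i,\zeta_i)$ can be assumed to lie in $(V_i,\xi_J)$.}

\begin{prop}\label{prop:replace}
Let $J$ and $J'$ be satellites of $L$. Suppose that for each $i$ there is a contactomorphism $f_i\colon(M_i,\zeta_i)\to(M_i,\zeta_i')$ preserving $A_i$. Then $\xi_J\simeq\xi_{J'}$.
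\end{prop}

\begin{proof}
On the homology of a torus around $A_i$, the map $f_i$ fixes the meridian of $A_i$ and preserves orientation. It also preserves the slope which bounds a disk in $V_i$. These two slopes are different, so $f_i$ acts trivially, and hence preserves the framings of $A_i$. The uniqueness of standard neighborhoods of a framed transverse knot and contact isotopy extension \cite[\S\S2.5--2.6]{Ge} now allow us to assume that $f_i$ is the identity near $A_i$.

For small $\epsilon$, then, $f_i$ restricts to a diffeomorphism of $V_i$ equal to the identity near $\partial V_i$. Every such diffeomorphism of a solid torus is isotopic to the identity relative to the boundary. Extending by the identity on $E$ gives a diffeomorphism of $Y$, isotopic to the identity, which takes $\xi_J$ to $\xi_{J'}$.
\end{proof}

The knot $A_i$ is a \emph{rational unknot}, meaning that its exterior is a solid torus. Such transverse knots are classified.

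\begin{prop}\label{prop:unknots}
Let $(M,\zeta)$ be a contact lens space or three-sphere.
\begin{enumerate}
\item If $\zeta$ is overtwisted, the complement of every transverse rational unknot is overtwisted {\rm(\cite{Et} for $S^3$; \cite{CEMM})}.
\item If $\zeta$ is tight, each oriented rational unknot type has, up to transverse isotopy, exactly one transverse representative which is not a stabilization. In $S^3$ it is the one with $\slk=-1$ {\rm(\cite{El93} for $S^3$; \cite{BE}, \cite[Theorem 1.6]{Min})}.
\end{enumerate}
\end{prop}

\subsection{Behavior of the Hopf invariant under satellite operations}

\begin{prop}\label{prop:hopf}
For $K$ and $P$ as in Theorem \ref{thm:main}, the plane field $\xi_{P(K)}$ is homotopic to $\xi_K\#\xi_n$, where $n=h(\xi_{P(U)})+g(\slk(A)+1)$.
\end{prop}

For $Y=S^3$ this should be compared with the work of Neumann and Rudolph \cite{NR} on the enhanced Milnor number of cables and splices.

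\begin{proof}
Let $\eta$ and $\eta_0$ be the contact structures on $V$ given by Section \ref{sub:glue} for the pattern $P$ and for the core of $V$. They agree near $\partial V$. Replacing $\eta_0$ by $\eta$ turns $\xi_K$ into $\xi_{P(K)}$, and turns $\std=\xi_U$ into $\xi_{P(U)}$. Each sign $\pm$ below depends only on conventions, and not on $K$ or $P$.

Let $H\subset Y$ be the union of $V$ and a neighborhood of a page of $K$. This is a handlebody, so we can trivialize $\xi_K$ over it. Adding the normal vector trivializes $TH$, and $\xi_{P(K)}$ becomes a map $H\to S^2$ which equals the north pole outside $V$. After a perturbation, the preimage of the south pole is a framed link $\ell\subset V$. As an oriented link it does not depend on $K$, being the set where $\eta=-\eta_0$. Let $m\in H_1(V)=\mathbb Z$ be its class.

Inside $V$, the link $\ell$ is framed cobordant to $|m|$ Seifert-framed longitudes together with a small unknot, with some framing $n_K$. The longitudes bound parallel pages in $H$ and so can be discarded. By the Pontryagin--Thom construction, $\xi_{P(K)}$ is homotopic to $\xi_K\#\xi_{\pm n_K}$. The same argument for $U$ gives $\pm n_U=h(\xi_{P(U)})$.

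The core of $V$ has self-linking number $2g-1$ in $\xi_K$ and $-1$ in $\xi_U$. So the two trivializations of $\eta_0$ differ by $2g$ turns along the core. This change rotates $S^2$ about its poles, and therefore
$$n_K-n_U=\pm2gm.$$
Next, a meridian $\{\varphi=\text{const}\}\subset\partial V$ is transversely isotopic to the axis. Its self-linking number, computed on a meridian disk, is $\slk(A)$ for $\eta$ and $-1$ for $\eta_0$. The two relative Euler numbers differ by twice the degree of our map to $S^2$ on this disk, so
$$\slk(A)+1=\pm2m.$$

This proves the formula up to a universal sign in front of $g(\slk(A)+1)$. To fix the sign, let $P$ be the $(2,-1)$ cable. The link $P\cup A$ has a symmetry exchanging its components, so $A$ is the closure of $\sigma_1^{-1}$ about the unknot $P(U)$, and $\slk(A)=-3$. Theorem \ref{thm:cable} for knots in $S^3$ gives $n=-2g$, so the sign is positive.
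\end{proof}

\subsection{Liouville surfaces}

Three lemmas will serve both here and in Section \ref{sec:sqp}. A \emph{Liouville form} on a compact oriented surface $F$ is a one-form $\lambda$ with $d\lambda>0$ and $\lambda|_{\partial F}>0$. A surface in $(Y,\xi)$ is a \emph{Liouville surface} if some contact form for $\xi$ restricts to a Liouville form on it.

\begin{lem}\label{lem:thicken}
Let $F\subset(Y,\xi)$ be a Liouville surface, $\lambda$ any Liouville form on $F$, and $R>0$. Then $(F\times[-R,R],dz+\lambda)$ has a contact embedding into any given neighborhood of $F$, with $F\times\{0\}$ smoothly isotopic to $F$ in that neighborhood.
\end{lem}

\begin{proof}
The Reeb flow gives an embedding of $(F\times[-\delta,\delta],dz+\lambda_0)$ for some Liouville form $\lambda_0$. The segment from $\lambda$ to $\lambda_0$ consists of Liouville forms. So there is a diffeomorphism $f$ of the completions, isotopic to the identity, with $f^*\lambda_0=\lambda-dk$ for a function $k$ \cite[Proposition 11.8]{CE}. The map $(x,z)\mapsto(f(x),z+k(x))$ pulls $dz+\lambda_0$ back to $dz+\lambda$. If $Z$ is the Liouville field of $\lambda_0$, the backward flow of the contact vector field $Z+z\partial_z$ moves any compact set into $F\times[-\delta,\delta]$.
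\end{proof}

The second lemma is a relative form of Giroux flexibility \cite{Gi91}. Let $u$ be a function on a compact oriented surface $G$, with $0$ as a regular value, and put $\Gamma=u^{-1}(0)$. On $G\times\R$ or $G\times S^1$, the form $u\,dt+\beta$ is contact when
$$\DD\beta:=u\,d\beta+\beta\wedge du>0.$$

\begin{lem}\label{lem:extend}
Let $C\supset\partial G$ be compact, with $G-C$ connected and meeting $\Gamma$. Suppose $\DD\beta_0>0$ on $G$. Let $\beta_C$ be defined near $C$, with $\DD\beta_C>0$ and with $\beta_C=\beta_0$ near $\partial G$. Then there is a form $\beta_1$, equal to $\beta_C$ near $C$, with $\DD\beta_1>0$ on $G$. The contact structures defined by $\beta_0$ and $\beta_1$ are related by an isotopy which is stationary wherever $\beta_0=\beta_1$.
\end{lem}

\begin{proof}
Join $\beta_C$ to $\beta_0$ with a cutoff function, obtaining $\beta$. Along $\Gamma$ we have $\DD\beta=\beta\wedge du$, so $\DD\beta>0$ near $C\cup\Gamma$.

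Let $Q$ be one of the finitely many components of $G-(C\cup\Gamma)$ on which positivity fails. By hypothesis $Q$ borders a segment of $\Gamma-C$. So the form $\omega=\DD\beta/u^2$ is positive outside a compact subset of $Q$ and has integral $+\infty$. Hence there is a two-form $\omega'$, compactly supported in $Q$ and with integral zero, such that $\omega+\omega'>0$. Write $\omega'=d\nu$ with $\nu$ compactly supported in $Q$. Since $\DD(u\nu)=u^2d\nu$, adding $u\nu$ to $\beta$ gives positivity on $Q$. Doing this for each $Q$ produces $\beta_1$.

As $\DD$ is linear, Gray's theorem applies to the segment from $\beta_0$ to $\beta_1$. Its vector field is $t$-invariant and vanishes where $\beta_0=\beta_1$, so it is complete.
\end{proof}

The third lemma is a version of Honda's folding trick \cite[\S5.3]{Ho}.

\begin{lem}\label{lem:fold}
Let $F$ be connected and not a disk, and choose a component of $\partial F$. There is a Liouville form $\lambda$ on $F$, equal to $s\,d\varphi$ on a collar $S^1\times[1,3]$ of this component, and a contact embedding
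$$\psi\colon(S^1\times[-1,3]\times\R,\ dz+s\,d\varphi)\longrightarrow(F\times\R,\ dz+\lambda)$$
which is the inclusion on $\{s\ge1\}$.
\end{lem}

\begin{proof}
Choose a homologically non-trivial simple closed curve $c\subset\Int F$. Each component of $F-c$ meets $\partial F$. So there is a Liouville form $\lambda$ with a collar as stated which also equals $y\,dx$ on a thin annulus around $c=\{y=0\}$, disjoint from the collar.

Near $c$, the surface $F\times\{0\}$ is a circle times the segment $z=0$ of the $(y,z)$-plane. Replace this segment by an S-shaped arc along which $y$ has three simple zeros, and call the new surface $G$. Choose an angle $\vartheta$ along the arc, with $\vartheta'>0$, which takes the values $0,\pi,2\pi$ at these zeros and satisfies $\tan\vartheta=y$ near the ends. Then $u=y\cot\vartheta$ is smooth, equals $1$ near the ends, has two simple zeros, and satisfies $uy'-yu'>0$. Extend $u$ by $1$ over $G$. For $\beta_0=(dz+\lambda)|_G$, the last inequality says that $\DD\beta_0>0$.

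Extend $u$ to a contact Hamiltonian equal to $1$ away from the fold. Its vector field is transverse to $G$, because $\DD\beta_0>0$, and equals $\partial_z$ away from the fold. Since $G$ separates $F\times\R$, the flow gives a contact embedding of $(G\times\R,u\,dz+\beta_0)$ into $F\times\R$, equal to the identity over the collar.

Now lengthen the collar smoothly inside $G$ to a copy of $S^1\times[-1,3]$ missing the fold. Apply Lemma \ref{lem:extend}, with $C$ the union of $\partial G$ and the longer collar, and with $\beta_C=s\,d\varphi$ on that collar. Composing the resulting contactomorphism with the embedding above gives $\psi$.
\end{proof}

\subsection{Determination of the overtwisted satellites}

\begin{proof}[Proof of Theorem \ref{thm:rational}]
We begin with (2). Suppose $J$ and $J'$ both fall under this case, with $\zeta_i\simeq\zeta_i'$ for all $i$. By Gray's theorem and Proposition \ref{prop:unknots}(2) there are contactomorphisms as in Proposition \ref{prop:replace}, so $\xi_J\simeq\xi_{J'}$. If $L$ is an ordinary open book, each $M_i$ is $S^3$, which has a unique tight structure \cite{El92}. We may then take $J'=L$, whose axes are unknots with $\slk=-1$ in $\std$.

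We turn to (1). If $\zeta_i$ is overtwisted, Proposition \ref{prop:unknots}(1) provides an overtwisted disk in $M_i-A_i$. For small $\epsilon$ it lies in $(V_i,\xi_J)$.

Now let $A_i$ be a transverse stabilization, and suppose that $\xi_J$ is tight. Then $A_i$ is the transverse push-off of a Legendrian knot obtained from another one, $\Lambda$, by one positive and one negative stabilization. So there are standard neighborhoods $N\supset N'$ of $\Lambda$ and of its double stabilization, with $A_i$ a core of $N'$. The layer $X=N-\Int N'$ consists of two basic slices of opposite signs, and so is not universally tight \cite[Proposition 5.1]{Ho}. For small $\epsilon$ it lies in $(V_i,\xi_J)$, parallel to $\partial V_i$.

Let $F\subset\Int E$ be a component of a fiber of $\pi$, with a thin collar removed. It is a Liouville surface and not a disk. Apply Lemmas \ref{lem:fold} and \ref{lem:thicken} to a boundary component next to $V_i$. The curve $\psi(\{s=z=0\})$ is a Legendrian knot in $\Int E$. With its contact framing, it is smoothly isotopic to that boundary component with the page framing. It therefore lies, with zero twisting, on a torus $T\subset\Int E$ parallel to $\partial V_i$. Make $T$ convex while fixing this curve. The curve misses the dividing set, so the dividing slope is the page slope. This is the meridian of $A_i$.

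We may assume that $T$ has two dividing curves. Indeed, take a convex annulus from a Legendrian divide on $\partial N'$ to a ruling curve on $T$. If $T$ has more than two dividing curves, the Imbalance Principle gives a bypass which reduces their number without changing their slope \cite[\S3.4]{Ho}.

The region $X'$ between $\partial N$ and $T$ is now a tight $T^2\times I$ with two dividing curves on each boundary component. The boundary slopes, a longitude and the meridian of $A_i$, form a basis of $H_1(T^2)$. Every such structure is universally tight, being either a basic slice or non-minimally twisting \cite[Theorem 2.2 and \S\S5.1--5.2]{Ho}. But $X\subset X'$ is a homotopy equivalence, and $X$ is not universally tight. This contradiction proves (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Theorem \ref{thm:rational} with $L=K$ and $J=P(K)$, so that $(M_1,\zeta_1,A_1)=(S^3,\xi_{P(U)},A)$. By Proposition \ref{prop:unknots}(2), its second case occurs exactly when $\xi_{P(U)}\simeq\std$ and $\slk(A)=-1$, and then $\xi_{P(K)}\simeq\xi_K$. Otherwise $\xi_{P(K)}$ is overtwisted. By Proposition \ref{prop:hopf} it is homotopic to the overtwisted structure $\xi_K\#\xi_n$, and so the two are isotopic \cite{El89}.
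\end{proof}

\section{Proof of Theorem \ref{thm:sqp}}\label{sec:sqp}

We cut a quasipositive surface for $P(K)$ along the companion torus, and then transplant the piece containing $P$ to a different companion. Two known facts will be used.
\begin{itemize}
\item A surface in $S^3$ is quasipositive if and only if it is isotopic to a Liouville surface in $\std$. This is Baader and Ishikawa's characterization by Legendrian ribbons \cite{BI}, combined with \cite[Lemma 3.1]{Ha}.
\item A $\pi_1$-injective subsurface of a quasipositive surface is quasipositive \cite{Ru92}.
\end{itemize}
From now on $V$ is a tubular neighborhood of $K$ containing $P(K)$. We put $T=\partial V$ and $E=S^3-\Int V$.

\subsection{Minimal genus surfaces of satellites}

We need the following refinement of Schubert's genus formula.

\begin{lem}\label{lem:cut}
Let $K$ be non-trivial and $w>0$. Every minimal genus Seifert surface $\Sigma$ for $P(K)$ can be isotoped to meet $E$ in exactly $w$ Seifert surfaces for the oriented knot $K$.
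\end{lem}

\begin{proof}
Both $\Sigma$ and $T$ are incompressible in the exterior of $P(K)$. Minimize the number of curves in $\Sigma\cap T$. These curves are then essential in both surfaces, and no component of $G=\Sigma\cap E$ is a boundary-parallel annulus. For homological reasons the curves are longitudes, with algebraic count $w$. An essential annulus in a knot exterior has meridional or cabling slope, so $G$ has no annulus components at all.

Let $g$ be the genus of $K$. We could replace $G$ by $w$ parallel minimal genus Seifert surfaces for $K$ and some boundary-parallel annuli, discarding closed components. All the pieces have $\chi\le0$, so minimality of $\Sigma$ gives
\begin{equation}\label{eq:upper}
-\chi(G)\le w(2g-1).
\end{equation}

Let $G_0$ be a component of $G$, with $b$ boundary curves and with class $k\in H_2(E,T)=\mathbb Z$. Cap it off in the zero-surgery on $K$. By Gabai \cite{Ga} this manifold is irreducible, and the generator of its second homology has Thurston norm $2g-2$. If $G_0$ is planar, it follows that $k=0$, so $b\ge4$ and $-\chi(G_0)>0$. Otherwise $-\chi(G_0)\ge|k|(2g-2)+b$. In both cases
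$$-\chi(G_0)\ge|k|(2g-1),$$
with equality only if $b=|k|$. The classes $k$ sum to $w$, so \eqref{eq:upper} forces $k=b>0$ for each component. A connected non-separating surface represents a primitive class. Hence $k=b=1$.
\end{proof}

\subsection{Changing the companion}

\begin{prop}\label{prop:transfer}
Let $S\subset V$ be a connected surface with oriented boundary $P(K)\cup-(\gamma_1\cup\dots\cup\gamma_w)$, where $w>0$ and the $\gamma_i$ are Seifert longitudes on $T$, oriented like $K$. Assume that $S$ meets $T$ transversely and only in the $\gamma_i$. If $S$ is quasipositive, then $P(K')$ is strongly quasipositive for every non-trivial strongly quasipositive knot $K'$.
\end{prop}

\begin{proof}
\emph{Step 1: an invariant model for $V$.} Enlarge $S$ to $S^+$ by adding collars outside $V$. Choose a Liouville form $\lambda$ on $S^+$ which equals $s\,d\varphi$ on an annulus $S^1\times[-2,2]$ around each $\gamma_i$. Here $\{s=-2\}\subset\partial S^+$, the curve $\gamma_i$ is $\{s=1\}$ and is oriented by $\varphi$, and $S$ lies in $\{s\ge1\}$. Such a form exists because $S$ is connected and $\int_{P(K)}\lambda$ may be taken large. By Lemma \ref{lem:thicken}, after an ambient isotopy $\std$ is defined by $dz+\lambda$ on a thickening $S^+\times[-1,1]$.

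Near each $\gamma_i$, bend $T$ so that it contains $S^1\times c$, where $c$ is the following arc in the $(s,z)$-plane. It starts at $s=-1$, runs along $z=\frac12$, turns down through $(1,0)$, and returns along $z=-\frac12$. Then $T$ is tangent to $\std$ along the two circles over $c\cap\{s=0\}$.

These $2w$ circles cut $T$ into $w$ invariant annuli containing the $\gamma_i$, and $w$ annuli disjoint from $S$. Make the latter convex, fixing collars of their boundaries. Their boundaries have zero twisting and $\std$ is tight, so their dividing curves are longitudes. Apply Giroux flexibility to them, away from $S$. We can arrange that $T$ has longitudinal Legendrian divides and meridional rulings, and that its foliation is invariant under a free circle action having the $\gamma_i$ as orbits.

Let $D$ be a convex meridian disk bounded by a ruling curve. Its invariant neighborhood defines an $S^1$-invariant contact form $u\,d\varphi+\beta$ on $S^1\times D$, with the same boundary foliation as $V$. The set $u^{-1}(0)$ is a non-empty union of arcs, so this structure is tight \cite{Gi01}. It agrees with $\std$ along $T\cup D$, whose complement in $V$ is a ball. By Eliashberg's uniqueness theorem \cite{El92} we may therefore identify
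$$(V,\std)=(S^1\times D,\ \ker(u\,d\varphi+\beta)),\qquad \gamma_i=S^1\times\{x_i\},$$
where $x_i\in\partial D$ and $u(x_i)>0$.

\smallskip
\emph{Step 2: a neighborhood of $K'$.} Let $m\ge1$ be the number of components of $\{u<0\}\subset D$, and let $F$ be a quasipositive Seifert surface for $K'$. Since $F$ is not a disk, Lemma \ref{lem:fold} applies to it. Let $F_0$ be $F$ with the collar $\{s>1\}$ removed.

Choose $R>1$ so that $\psi(\{|z|\le1\})\subset\{|z|<R\}$. In the $(s,z)$-plane, consider the comb
$$D'=\big([1,3]\times[0,3R(m+1)]\big)\ \cup\ \bigcup_{j=1}^m\big([-1,1]\times[3Rj-1,3Rj+1]\big),$$
with corners rounded. Use the inclusion on the first rectangle and vertical translates of $\psi$ on the teeth. This gives a contact embedding of $W=(S^1\times D',\,s\,d\varphi+dz)$ into $F\times\R$. By Lemma \ref{lem:thicken}, we may regard a large compact part of $F\times\R$ as lying in $(S^3,\std)$. Then $W$ is a tubular neighborhood of $K'$, and its circle fibers are Seifert longitudes.

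The set $\{s<0\}\subset D'$ consists of $m$ half-disks. Call a point $(1,z)\in\partial D'$ \emph{free} if $|z-3Rj|>R$ for $j=1,\dots,m$. For such a point, the Liouville surface $F_0\times\{z\}$ meets $W$ only in the circle over that point. Each of the $m$ arcs of $\partial D'\cap\{s>0\}$ contains an interval of free points.

\smallskip
\emph{Step 3: placing $V$ inside $W$.} Attach an outer collar to $D$. Each component of $\{u<0\}$ is a disk meeting $\partial D$ in some arcs. Extend it across the collar along one of these arcs, and cap off the others with small half-disks in the collar. In the enlarged disk the negative region consists of $m$ half-disks. The radial arcs $a_i$ which cross the collar from the points $x_i$ lie in the positive region.

We can thus identify the enlarged disk with $D'$, preserving signs and the orientations given by the contact condition, so that each $a_i$ ends at a free point $(1,z_i)$. After multiplying $u\,d\varphi+\beta$ by a positive function, we have $u=s$ on $D\subset\Int D'$. Apply Lemma \ref{lem:extend} to $D'$ with $C=D\cup\partial D'$. This gives a contact structure $\xi'\simeq\std$ on $S^3$ which is unchanged outside $W$ and which agrees with the model of Step 1 on $S^1\times D$. The circle fibers over $\{s>0\}$ are still positively transverse to it.

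\smallskip
\emph{Step 4: the surface.} We finish with a gluing like that in \cite[\S4.2]{Ha}. The new embedding of $V$ preserves orientation and Seifert longitudes, so it takes $P(K)$ to $P(K')$. After smoothing corners,
$$\Sigma'=S\ \cup\ \bigcup_i(S^1\times a_i)\ \cup\ \bigcup_i(F_0\times\{z_i\})$$
is a Seifert surface for $P(K')$. Near $S$, and near each copy of $F_0$, we have a contact form for $\xi'$ whose differential is positive on the surface. The one near $S$ is positive on $P(K')$.

The connecting annuli are swept out by positively transverse circles, so their characteristic leaves run straight across from $F_0$ to $S$. In coordinates $(t,\varphi)$ following these leaves, a contact form restricts to $a\,d\varphi$ with $a>0$, and its differential is positive when $\partial_ta>0$. Multiply the form near $S$ by a large constant. We can then interpolate across the annuli with $\partial_ta>0$. Hence $\Sigma'$ is a Liouville surface for $\xi'\simeq\std$, and is quasipositive.
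\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sqp}]
Suppose $P(K)$ bounds a quasipositive surface $\Sigma$. By Bennequin's inequality $\Sigma$ has minimal genus, so we may position it as in Lemma \ref{lem:cut}. The components of $\Sigma\cap E$, and the connected surface $S=\Sigma\cap V$, are $\pi_1$-injective subsurfaces of $\Sigma$. They are therefore quasipositive. So $K$ is strongly quasipositive, and by Proposition \ref{prop:transfer} so is $P(K')$ for every non-trivial strongly quasipositive $K'$. Taking $K'=T_{2,3}$ proves one direction. Exchanging the roles of $K$ and $T_{2,3}$ proves the other.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:complex}]
A quasipositive surface is isotopic to a piece of a complex curve \cite{Ru83}. Conversely, a knot with a Seifert surface of the latter kind is quasipositive \cite{BO}, and its four-ball genus equals its Seifert genus \cite{KM}. Iida and Suzuki \cite{IS} prove that every knot with these two properties is strongly quasipositive. (For fibered knots this step is already in \cite[\S2.1]{He}.) The first assertion is thus Theorem \ref{thm:sqp}. The second follows from Theorem \ref{thm:main} with $K=T_{2,3}$.
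\end{proof}

We close with the two examples promised in the introduction.

\begin{exm}\label{ex:eight}
Let $V$ be a standard neighborhood of a Legendrian trefoil with $tb=0$. Let $\Lambda_1,\Lambda_2\subset V$ be two Reeb push-offs of its core, with disjoint neighborhoods $V_1,V_2$. The Legendrian Whitehead double of $\Lambda_2$ in $V_2$ is untwisted and has $tb=1$. Plumb a small positive Hopf band to its ribbon, obtaining a Legendrian ribbon $G\subset V_2$. Join $G$ to one side of the ribbon of $\Lambda_1$ along a Legendrian arc passing directly from $V_2$ to $V_1$, and extend the other side to $\partial V$.

The resulting surface satisfies the hypotheses of Proposition \ref{prop:transfer}, for a pattern $P$ with $w=1$. So $P(K')$ is strongly quasipositive for every non-trivial strongly quasipositive $K'$. When $V$ is unknotted, however, $V_1$ and $V_2$ are split and the Whitehead double is trivial. Then $G$ becomes a plumbing of a negative and a positive Hopf band. Thus $P(U)$ is the figure-eight knot, which is not strongly quasipositive.
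\end{exm}

\begin{exm}\label{ex:qp}
For odd $q$, \emph{the $(2,q)$ cable of $T_{2,2g+1}$ is quasipositive, and so bounds a complex curve in $B^4$, if and only if $q>-2g$.} In particular, the $(2,-3)$ cable of $T_{2,5}$ is quasipositive and that of $T_{2,3}$ is not.

The construction is in the spirit of Feller's cobordisms between torus knots \cite{Fe}. Put $k=2g+1$ and $x=\sigma_2\sigma_1\sigma_3\sigma_2\in B_4$, so that $x^k$ closes to the $(2,2k)$ cable. The braid relation gives
$$(x\sigma_1)^{k-1}x=\sigma_2\sigma_1\sigma_3\,(\sigma_1\sigma_2\sigma_1^2\sigma_3)^{k-1}\sigma_2 .$$
Multiplying by $\sigma_1^{2-3k}\sigma_3^{-k}$ turns the right side into a product of $k+1$ conjugates of $\sigma_2$. The left side then closes to the $(2,-2g)$ cable. Further factors of $\sigma_1$ give every larger $q$.

Conversely, let $q<0$ and suppose that the cable is quasipositive. Its four-ball genus then equals $\tau$ \cite{Pl}, which is $2g+(q-1)/2$ by \cite[Theorem 1.2]{He2}. Its signature has absolute value $|q|-1$ \cite{Li}. Hence $|q|-1\le4g-|q|-1$, and since $q$ is odd, $q>-2g$.
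\end{exm}

\end{document}
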